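# The local index theorems for $p$-adic differential equations: a proof by spectral radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poineau and Pulita determined when a differential equation over an open pseudo-annulus, or over an open disk with poles, has finite-dimensional de Rham cohomology, and they computed its index from the radii of convergence. We give a short proof of both theorems over any complete ultrametric field of characteristic $0$. It rests on an elementary inequality that bounds Robba's generalized index of an invertible operator by operator norms at two radii. Applied to the positive and to the negative powers of the connection, this inequality yields the index formula. The freeness assumption in the theorem on disks turns out to be unnecessary.

**Contents.** Introduction · 1. Definitions and notations · 2. The index over an open pseudo-annulus · 3. The index over an open disk with poles · Appendix A. Two lemmas of functional analysis

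## Introduction

The de Rham cohomology of a differential equation over a non-archimedean curve may be infinite-dimensional. Disks and annuli are the pieces from which such curves are built, so finiteness and index formulas have to be settled on them first.

Robba attached a *generalized index* to each end of these domains and related it to the variation of the radius of convergence [Rob75, Rob85]. Young treated small radii [You92], Christol and Mebkhout treated solvable modules over the Robba ring [CM00], and Pons studied non-solvable modules [Pon00]. The general statements are due to Poineau and Pulita [PP13]; see also Kedlaya's accounts [Ked16, Ked22]. This paper gives a simpler proof of their two local index theorems. The applications that they deduce from these theorems are not revisited.

Section 1 fixes the notation. Let $K$ be a complete ultrametric field of characteristic $0$, possibly trivially valued. Suppose that the radii of a differential equation $\mathscr F$ are log-affine along a germ of segment $b$. Then $\mathscr F$ has an irregularity $\mathrm{Irr}_b(\mathscr F)$, and near $b$ it splits as $\mathscr F_b^{\rm Robba}\oplus\mathscr F_b^{<\rm sol}$. The first summand carries the radii equal to $1$, and the second carries the others.

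Section 2 concerns the absolute index $\chi^{\rm abs}_b$, which is a normalization of the generalized index. The central statement is the following.

**Proposition 1** (cf. Proposition 2.4.1; [PP13, Proposition 2.3.10]). *The equation $\mathscr F_b^{<\rm sol}$ is Fredholm at $b$, and $\chi^{\rm abs}_b(\mathscr F_b^{<\rm sol})=\mathrm{Irr}_b(\mathscr F)$.*

The proof in [PP13], which follows the methods of Robba and Christol–Mebkhout, brings the connection into an explicit form. One pushes forward by Frobenius until the radii are small, keeping track of the index and of the radii. One then shrinks the annulus to find a cyclic vector and reads the radii from Young's theorem. Finally one rescales the companion matrix until it dominates the derivation, and applies a determinant formula for the index of a matrix.

We replace all these steps by one inequality, whose proof takes a few lines. For an invertible operator $u$ on vectors of $r$ Laurent series, and for radii $\rho<\sigma$, the generalized index at the outer end satisfies
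$$(\sigma/\rho)^{\chi_+(u)}\le\big(|u|_\rho\,|u^{-1}|_\sigma\big)^r .$$
Take $u=\nabla^n$. The index is multiplied by $n$, while the norms grow at the rate given by the radii of convergence. Letting $n\to+\infty$ and $n\to-\infty$ gives two bounds that coincide. The argument works in any basis and in any residual characteristic.

**Theorem 2** (cf. Theorem 2.5.2; [PP13, Theorem 2.3.14]). *Let $C$ be an open pseudo-annulus over $K$ with open boundary $\{b_0,b_1\}$. Let $\mathscr F$ be a differential equation on $C$ with log-affine radii along $b_0$ and $b_1$. Its de Rham cohomology is finite-dimensional exactly when $\mathscr F_{b_i}^{\rm Robba}$ is Fredholm at $b_i$ for $i=0,1$. In that case, the formula*
$$\chi_{\rm dR}(C,\mathscr F)=\mathrm{Irr}_{b_0}(\mathscr F)+\mathrm{Irr}_{b_1}(\mathscr F)$$
*holds exactly when the absolute indexes of the two Robba parts are opposite.*

Section 3 deals with poles. In [PP13], their contribution is found by running the theory again for the trivial valuation, and then comparing the formal Newton polygon with the derivative of the convergence polygon. Here we add a large constant to $\nabla(T\,d/dT)$. This removes the Robba part at the pole without changing the irregularity, so that Proposition 1 applies directly.

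**Theorem 3** (cf. Theorem 3.3.1; [PP13, Theorem 3.5.2]). *Let $D$ be an open pseudo-disk over $K$ with open boundary $b$, let $Z$ be a finite set of rigid points, and put $Y=D-Z$. Let $\mathcal F$ be a differential equation of rank $r$ on $D(*Z)$ whose restriction $\mathscr F$ to $Y$ has log-affine radii along $b$. The meromorphic de Rham cohomology of $\mathcal F$ is finite-dimensional exactly when $\mathscr F_b^{\rm Robba}$ is Fredholm at $b$. In that case,*
$$\chi_{\rm dR}(D(*Z),\mathcal F)=r\,\chi_c(Y)-\mathrm{Irr}_Y(\mathscr F)+\chi_b^{\rm abs}(\mathscr F_b^{\rm Robba}).$$

The original statement assumes in addition that $\mathcal F$ is free and that $D$ splits over a finite extension of $K$. Neither assumption is needed.

We quote two theorems on radii, namely their variation and the decomposition by the radii (Theorem 1.2.1). They serve to define the irregularity and the Robba part, so they are already needed to state the results. They are also used in [PP13], and we do not claim to simplify them. When $K$ is trivially valued we also quote, as [PP13] does, Kedlaya's description of Robba modules in residual characteristic $0$. No result about the index of a differential operator is assumed. Appendix A proves the two standard facts of functional analysis that we use.

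Several ingredients are borrowed. The calculus of §2.1 is that of Robba and Christol–Mebkhout. The seminorm of §2.3 goes back to [Rob75], and a much finer study of the spectrum of a connection is in [Azz21]. The splitting argument in §2.4 and the separation of polar parts in §3.3 follow [PP13]. The triangular computation in §3.2 is Malgrange's [Mal74]. To our knowledge, what is new is the use of the above inequality on the powers of $\nabla$, and the treatment of the poles by a twist.

## 1. Definitions and notations

Fix an algebraically closed, spherically complete extension $\Omega$ of $K$ with $|\Omega|=\mathbb R_{\ge0}$, and put $\omega=\lim_n|n!|^{1/n}$. A differential equation is a vector bundle with a connection.

The index of a linear map $u$ is $\chi(u)=\dim\operatorname{Ker}u-\dim\operatorname{Coker}u$. We say that it *exists* if both terms are finite. It is unchanged by perturbations of finite rank. It is additive for compositions and for short exact sequences, and in both cases, if two of the three indexes exist, so does the third.

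### 1.1. Pseudo-annuli and pseudo-disks

Let $X$ be an open pseudo-annulus or an open pseudo-disk over $K$, in the sense of [PP13]. We use only the following standard facts about $X$.

- It is quasi-Stein, so its coherent sheaves have no higher cohomology [Kie67].
- The curve $X_\Omega$ is a finite disjoint union of *standard* pieces $\{\alpha<|T|<\beta\}$, respectively $\{|T|<\beta\}$, with $0\le\alpha<\beta\le\infty$ [Liu87, Proposition 3.2].
- Vector bundles on these pieces are free [Laz62].

We fix a coordinate $T$ on each piece. The proofs are valid for every such choice.

As in [PP13], the invariants at a germ $b$ are read over $\Omega$. A condition holds at $b$ if it holds at all the germs above $b$, and a numerical invariant at $b$ is the sum of its values at those germs. It is therefore enough to give the definitions for standard pieces over $\Omega$.

### 1.2. Radii of convergence

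Let $C=\{\alpha<|T|<\beta\}$ over $\Omega$, and let $d=d/dT$. For $\alpha<\rho<\beta$, put $|\sum a_nT^n|_\rho=\max_n|a_n|\rho^n$. Let $\mathscr H_\rho\supset\mathscr O(C)$ be the completion of $\Omega(T)$ for this norm. On $\mathscr H_\rho$ we have $|d^k|\le|k!|\,\rho^{-k}$. Vectors and matrices carry the maximum norm. The spectral radius of a bounded operator is $|u|_{\rm sp}=\lim_n|u^n|^{1/n}$.

We write $\nabla$ for $\nabla(d)$. The radius of an irreducible differential module $M$ over $\mathscr H_\rho$ is
$$\mathcal R(M)=\frac{\omega}{\rho\,|\nabla|_{\rm sp}}\in\;]0,1].$$
The radii of a general $M$ are those of its Jordan–Hölder factors, each repeated according to its dimension. For an equation $\mathscr F$ of rank $r$ on $C$, let $\mathcal R_1(\rho)\le\dots\le\mathcal R_r(\rho)$ be the radii of $\mathscr F\otimes\mathscr H_\rho$. They are the normalized radii of convergence of the solutions at a generic point [Ked10, Theorem 11.9.2]. The total height is $H=\mathcal R_1\cdots\mathcal R_r$. We call $\mathscr F$ *pure* if $\mathcal R_1=\dots=\mathcal R_r$.

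By definition, a morphism between two equations with no common radius at some $\rho$ is zero. We also use the following elementary rule [KX10, Lemma 1.2.9]. If $M$ is irreducible, $N$ has rank one and $\mathcal R(M)\ne\mathcal R(N)$, then
$$\mathcal R(M\otimes N)=\min(\mathcal R(M),\mathcal R(N)).\tag{1.1}$$

**Theorem 1.2.1** ([Ked10, Theorems 11.3.2 and 12.4.2]; see also [KX10, §2]).

1. *Each $\log(\mathcal R_1\cdots\mathcal R_i)$ is a concave, piecewise affine function of $\log\rho$, with slopes in $\frac1{r!}\mathbb Z$.*
2. *If this function is affine and $\mathcal R_i<\mathcal R_{i+1}$ on $]\alpha,\beta[$, then $\mathscr F$ has a unique direct sum decomposition separating the first $i$ radii from the others.*

By uniqueness and gluing, the cases $\alpha=0$ and $\beta=\infty$ are included.

### 1.3. Robba part and irregularity

Suppose that all the radii are log-affine on $]\alpha,\beta[$. Two of them are then either identical or everywhere distinct, and each is either identically $1$ or everywhere $<1$. By Theorem 1.2.1, $\mathscr F$ is a direct sum of pure equations with distinct radii. The summand of radius $1$ is $\mathscr F^{\rm Robba}$, and the sum of the others is $\mathscr F^{<\rm sol}$.

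Let $b_+$ and $b_-$ be the germs at the outer and inner ends of $C$, both oriented into $C$. If the radii are log-affine along $b=b_\pm$, we apply the above to a small annulus at $b$ and write $\mathscr F_b^{\rm Robba}$ and $\mathscr F_b^{<\rm sol}$. On that annulus $H(\rho)=c\rho^s$, and we put
$$\mathrm{Irr}_{b_\pm}(\mathscr F)=\pm s .$$
This is minus the slope of $\log H$ along $b$.

## 2. The index over an open pseudo-annulus

Until Theorem 2.5.2 we work on $C=\{\alpha<|T|<\beta\}$ over $\Omega$.

### 2.1. Generalized and absolute indexes

Let $V=\mathscr O(C)^r$, which is a Fréchet space for the norms $|\cdot|_\rho$. Write $V=V_+\oplus V_-$, where $V_+$ involves the powers $T^n$ with $n\ge0$ and $V_-$ those with $n<0$. The projections $p_\pm$ have norm at most $1$. Moreover,
$$\rho\mapsto|x|_\rho\ \text{ is non-decreasing for }x\in V_+\text{ and non-increasing for }x\in V_-.\tag{2.1}$$

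Let $\mathcal B$ be the algebra of $\Omega$-linear endomorphisms $u$ of $V$ whose operator norms $|u|_\rho$ are all finite. It contains the matrices of differential operators with coefficients in $\mathscr O(C)$. For $u\in\mathcal B$, let $u_\pm$ be the endomorphism $p_\pm u$ of $V_\pm$. The *generalized indexes* of $u$ are $\chi_\pm(u)=\chi(u_\pm)$. For instance, $\chi_\pm(T)=\mp r$ and $\chi_\pm(d)=\pm r$.

**Lemma 2.1.1.** *Let $u,v\in\mathcal B$.*

1. *The index $\chi(u)$ exists if and only if $\chi_+(u)$ and $\chi_-(u)$ both exist, and it is then their sum.*
2. *If two of $\chi_+(u)$, $\chi_+(v)$, $\chi_+(uv)$ exist, so does the third, and $\chi_+(uv)=\chi_+(u)+\chi_+(v)$. The same holds for $\chi_-$.*

*In particular, $\chi_+=-\chi_-$ is a homomorphism $\mathcal B^\times\to\mathbb Z$.*

*Proof.* Fix $\gamma\in\;]\alpha,\beta[$. Given $\rho$, put $\rho'=\min(\rho,\gamma)$. By (2.1),
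$$|p_-up_+x|_\rho\le|p_-up_+x|_{\rho'}\le|u|_{\rho'}|p_+x|_{\rho'}\le|u|_{\rho'}|x|_\gamma .$$
So $p_-up_+$ is smoothing in the sense of §A.1. The same holds for $p_+up_-$, with $\rho'=\max(\rho,\gamma)$. Hence $u-(u_+\oplus u_-)$ and $(uv)_\pm-u_\pm v_\pm$ are smoothing, and Lemma A.1.1 gives both assertions. ∎

**Definition 2.1.2.** Let $\mathscr F$ be an equation of rank $r$ on $C$, and identify $\mathscr F(C)$ with $V$ by a basis. We say that $\mathscr F$ is *Fredholm at $b_\pm$* if $\chi_\pm(\nabla)$ exists. Its *absolute index* is then
$$\chi^{\rm abs}_{b_\pm}(\mathscr F)=\chi_\pm(\nabla)-\chi_\pm(d)=\chi_\pm(\nabla)\mp r=\chi_\pm(T\nabla).$$

A change of basis conjugates $\nabla$ by an element of $\mathcal B^\times$, so it has no effect. Shrinking $C$ towards $b_\pm$ changes neither $V_\pm$ nor $\nabla_\pm$. The absolute index is additive in direct sums.

### 2.2. A bound for the generalized index

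**Lemma 2.2.1.** *For $u\in\mathcal B^\times$ and $\alpha<\rho<\sigma<\beta$, we have*
$$(\sigma/\rho)^{\chi_+(u)}\le\big(|u|_\rho\,|u^{-1}|_\sigma\big)^r .$$

*Proof.* Let $m=\lceil\chi_+(u)/r\rceil$. Then $\chi_+(T^{m-1}u)=\chi_+(u)-r(m-1)>0$, so $(T^{m-1}u)_+$ kills some non-zero $x\in V_+$. This means that $ux$ involves only powers $T^n$ with $n\le-m$. Hence $|ux|_\sigma\le(\rho/\sigma)^m|ux|_\rho$, and
$$|x|_\rho\le|x|_\sigma\le|u^{-1}|_\sigma\,|ux|_\sigma\le(\rho/\sigma)^m\,|u^{-1}|_\sigma\,|u|_\rho\,|x|_\rho .$$
Divide by $|x|_\rho$ and use $\chi_+(u)\le rm$. ∎

### 2.3. The inverse of a non-solvable connection

**Lemma 2.3.1.** *Let $M$ be a differential module over $\mathscr H_\rho$ whose radii are all equal to $\mathcal R<1$, and put $\lambda=\omega/(\rho\mathcal R)$. Then $\nabla$ has a bounded inverse on $M$, and*
$$|\nabla|_{\rm sp}=\lambda,\qquad|\nabla^{-1}|_{\rm sp}\le\lambda^{-1}.$$

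*Proof.* In a basis adapted to a Jordan–Hölder filtration, $\nabla$ is block triangular. Such an operator is invertible when its diagonal blocks are, and its spectral radius is the largest of theirs. So we may assume that $M$ is irreducible. Then $|\nabla|_{\rm sp}=\lambda$ by definition. Also $\nabla$ is injective, since a non-zero horizontal vector would force $\mathcal R=1$.

Fix $\mu$ with $\omega/\rho<\mu<\lambda$, and $c\ge1$ with $|d^k|\le c\mu^k$ for all $k$. Choose a basis $(e_i)$ of $M$, and let $G_n$ be the matrix with columns $\nabla^ne_i$. As operators, $\nabla G_n=G_{n+1}+G_nd$. By induction,
$$\nabla^n=\sum_k\binom nkG_{n-k}\,d^k,\qquad G_n=\sum_k(-1)^k\binom nk\nabla^{n-k}d^k.\tag{2.2}$$
Define a seminorm on the $\mathscr H_\rho$-vector space $M$ by
$$\|x\|=\inf\Big\{\max_n\mu^n|y_n|\ :\ x=\sum_nG_ny_n\ \text{(finite sum)}\Big\}.$$
We have $\|\nabla x\|\le c\mu\|x\|$, so its kernel is a differential submodule.

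If this kernel were zero, $\|\cdot\|$ would be equivalent to $|\cdot|$, because $\mathscr H_\rho$ is complete. Since $\|G_ne_i\|\le\mu^n$, we would get $|G_n|=O(\mu^n)$, and then $|\nabla^n|=O(\mu^n)$ by (2.2). This contradicts $\mu<\lambda$. Hence the seminorm vanishes identically.

Applying this to the $e_i$, we find matrices $A_n$ with $1=\sum_{n=0}^NG_nA_n$ and $|A_n|\le\mu^{-n}/(2c)$. The second identity of (2.2) turns this into
$$1=\sum_{j=0}^N\nabla^jB_j,\qquad B_j=\sum_k(-1)^k\binom{j+k}kd^kA_{j+k},\qquad|B_j|\le\tfrac12\mu^{-j}.\tag{2.3}$$
Since $1-B_0$ is invertible, $\nabla$ has a bounded right inverse. It is a two-sided inverse because $\nabla$ is injective.

Now multiply (2.3) on the left by $\nabla^{-n}$. The numbers $t_n=\mu^n|\nabla^{-n}|$ satisfy $t_n\le\frac12\max(t_n,t_{n-1},\dots,t_{n-N})$. They are therefore bounded as $n\to+\infty$, and $|\nabla^{-1}|_{\rm sp}\le\mu^{-1}$. Let $\mu$ tend to $\lambda$. ∎

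### 2.4. Absolute index and irregularity

**Proposition 2.4.1.** *Let $b\in\{b_+,b_-\}$, and let $\mathscr F$ have log-affine radii along $b$. Then $\mathscr F_b^{<\rm sol}$ is Fredholm at $b$, with absolute index $\mathrm{Irr}_b(\mathscr F)$. Consequently $\mathscr F$ is Fredholm at $b$ if and only if $\mathscr F_b^{\rm Robba}$ is, and then*
$$\chi_b^{\rm abs}(\mathscr F)=\mathrm{Irr}_b(\mathscr F)+\chi_b^{\rm abs}(\mathscr F_b^{\rm Robba}).\tag{2.4}$$

*Proof.* Shrink $C$ and decompose $\mathscr F$ as in §1.3. The Robba part has irregularity $0$. We may thus assume that $\mathscr F$ is pure of rank $r$, with log-affine radius $\mathcal R(\rho)<1$.

We first check that $\nabla$ is surjective on $V$. Given $y\in V$, form the equation $\mathscr E=\mathscr F\oplus\mathscr Oe$ with $\nabla e=y$. It is an extension of $\mathscr O$ by $\mathscr F$, so its radii are those of $\mathscr F$ together with $1$. The projection $\mathscr E\to\mathscr O$ kills $\mathscr E^{<\rm sol}$. It therefore maps the rank one summand $\mathscr E^{\rm Robba}$ isomorphically onto $\mathscr O$. The preimage of $1$ is a horizontal section $e-x$ with $x\in V$, and $\nabla x=y$.

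By Lemma 2.3.1, $\nabla$ is also injective on $V$, and its inverse is bounded for each $|\cdot|_\rho$. So $\nabla\in\mathcal B^\times$, and $\chi_+(\nabla)=-\chi_-(\nabla)$ exists.

Fix $\rho<\sigma$ in $]\alpha,\beta[$. For every $n\in\mathbb Z$, Lemma 2.2.1 gives
$$(\sigma/\rho)^{n\chi_+(\nabla)}\le\big(|\nabla^n|_\rho\,|\nabla^{-n}|_\sigma\big)^r .$$
Take $|n|$-th roots, and let $n\to+\infty$ and then $n\to-\infty$. By Lemma 2.3.1 we obtain two opposite inequalities, which together give
$$(\sigma/\rho)^{\chi_+(\nabla)}=\Big(\frac{\sigma\,\mathcal R(\sigma)}{\rho\,\mathcal R(\rho)}\Big)^r=(\sigma/\rho)^r\,\frac{H(\sigma)}{H(\rho)} .$$
If $H(\rho)=c\rho^s$, this says that $\chi_\pm(\nabla)=\pm(r+s)$. Hence $\chi^{\rm abs}_{b_\pm}(\mathscr F)=\pm s=\mathrm{Irr}_{b_\pm}(\mathscr F)$. ∎

### 2.5. Index formula

The next lemma is needed only when $K$ is trivially valued.

**Lemma 2.5.1.** *In residual characteristic $0$, an equation on $C$ whose radii are all $1$ is Fredholm at $b_\pm$, with absolute index $0$.*

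*Proof.* By [Ked15, Theorem 3.3.6], such an equation has a basis in which $T\nabla=Td+B$ with $B$ constant. After triangularizing $B$, it suffices to treat $Td+e$ with $e\in\Omega$. This operator multiplies $T^n$ by $n+e$. Distinct integers are at distance $1$, so $|n+e|\ge1$ for all but at most one $n$. Its index on $V_\pm$ is therefore $0$. ∎

**Theorem 2.5.2.** *Let $C$ be an open pseudo-annulus over $K$ with open boundary $\{b_0,b_1\}$. Let $\mathscr F$ be a differential equation on $C$ with log-affine radii along $b_0$ and $b_1$. The following are equivalent:*

- *(a) the spaces $\mathrm H^i_{\rm dR}(C,\mathscr F)$ are finite-dimensional;*
- *(b) $\mathscr F_{b_i}^{\rm Robba}$ is Fredholm at $b_i$ for $i=0,1$.*

*When they hold,*
$$\chi_{\rm dR}(C,\mathscr F)=\mathrm{Irr}_{b_0}(\mathscr F)+\mathrm{Irr}_{b_1}(\mathscr F)+\chi^{\rm abs}_{b_0}(\mathscr F_{b_0}^{\rm Robba})+\chi^{\rm abs}_{b_1}(\mathscr F_{b_1}^{\rm Robba}).$$

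*Proof.* By §1.1, the cohomology consists of the kernel and the cokernel of the connection on global sections. On a component of $C_\Omega$, Lemma 2.1.1 shows that $\chi(\nabla)$ exists if and only if the equation is Fredholm at both ends. In that case
$$\chi(\nabla)=\chi_+(\nabla)+\chi_-(\nabla)=\chi^{\rm abs}_{b_+}(\mathscr F)+\chi^{\rm abs}_{b_-}(\mathscr F).$$
Proposition 2.4.1 now proves the theorem over $\Omega$.

By Lemma A.2.1, (b) implies (a) and the formula over $K$. The same lemma shows that (a) implies (b) if $K$ is not trivially valued. If $K$ is trivially valued, (b) always holds by Lemma 2.5.1. ∎

## 3. The index over an open disk with poles

### 3.1. The radii near a pole

Let $\mathcal M=\Omega(\{T\})$ be the field of germs of meromorphic functions at $0$, and put $\delta=T\,d/dT$. In §3.1 and §3.2, $\mathscr F$ is the equation on a small punctured disk given by
$$\theta:=T\nabla=\delta+G,\qquad G\in M_r(\mathcal M).$$

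**Lemma 3.1.1.** *For small $\rho$ we have $\mathcal R_i(\rho)=c_i\rho^{s_i}$, with $c_i>0$ and $s_i\ge0$.*

*Proof.* The bound $|\nabla|_\rho\le\rho^{-1}\max(1,|G|_\rho)$ gives $c\rho^N\le\mathcal R_i(\rho)\le1$ near $0$, for some $c>0$ and $N\ge0$. So the slopes of the concave function $\log(\mathcal R_1\cdots\mathcal R_i)$ are at most $iN$. They can only increase as $\rho$ decreases, and they lie in $\frac1{r!}\mathbb Z$. Hence they are eventually constant. Finally, $\mathcal R_i\le1$ forces $s_i\ge0$. ∎

The irregularity at the pole is $\mathrm{Irr}_0(\mathscr F)=\mathrm{Irr}_{b_-}(\mathscr F)=-\sum_is_i$.

### 3.2. Polar vs. analytic indexes

Let $\mathcal D=\mathcal M\langle\delta\rangle$ be the ring of differential operators, and let $Q=T^{-1}\Omega[T^{-1}]$. Any $u\in M_r(\mathcal D)$ lies in $\mathcal B$ on a small punctured disk, and $u_-$ preserves the subspace $Q^r$ of $V_-$. Let $\chi_{\rm pol}(u)$ be the index of $u_-$ on $Q^r$.

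The operator $p_-up_+$ has finite rank, because the coefficients of $u$ have poles of bounded order. So $(uv)_--u_-v_-$ has finite rank, and $\chi_{\rm pol}$ is additive for compositions, as in Lemma 2.1.1(2).

For $a\in\Omega$, let $u\mapsto u^a$ be the automorphism of $\mathcal D$ that fixes $\mathcal M$ and sends $\delta$ to $\delta+a$. We apply it to matrices entry by entry.

**Lemma 3.2.1.** *Let $L=\sum_if_i\delta^i\in\mathcal D$ be non-zero, and put $v=\min_i\operatorname{ord}_0f_i$. Then $\chi_{\rm pol}(L)=v$, and $\chi_-(L^a)=v$ whenever $|a|$ is large enough.*

*Proof.* Both indexes of $T^v$ equal $v$, so we may assume that $v=0$. Then $L=\varphi(\delta)+TL'$, where $\varphi$ is a non-zero polynomial and $L'$ has holomorphic coefficients.

The operator $L_-$ sends $T^{-n}$ to $\varphi(-n)T^{-n}$ plus poles of lower order. For large $n$, it therefore preserves the span of $T^{-1},\dots,T^{-n}$ and is bijective on the quotient of $Q$ by this span. So $\chi_{\rm pol}(L)=0$.

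Let $|a|$ exceed $1$ and the absolute values of the roots of $\varphi$. Then $|\varphi(n+a)|=|\varphi(a)|$ for all $n\in\mathbb Z$. Thus $\varphi(\delta+a)$ is an automorphism of $V_-$ that multiplies every norm by $|\varphi(a)|$. On the other hand, $|T(L')^a|_\rho\to0$ as $\rho\to0$. By (2.1), the norms with small $\rho$ define the topology of $V_-$. So $(L^a)_-$ is inverted by a geometric series. ∎

**Proposition 3.2.2.** *We have $\chi_{\rm pol}(\theta)=\mathrm{Irr}_0(\mathscr F)$.*

*Proof.* The operator $\theta^a=\theta+a$ defines $\mathscr F\otimes\mathscr N_a$, where $\mathscr N_a=(\mathscr O,d+a/T)$. In $\mathscr N_a$ we have $\nabla^n1=a(a-1)\cdots(a-n+1)T^{-n}$. So for $|a|>1$ its radius is the constant $\omega/|a|<1$.

Take $|a|$ so large that $\omega/|a|<c_i$ for all $i$. By (1.1), the radii of $\mathscr F\otimes\mathscr N_a$ near $0$ are $c_i\rho^{s_i}$ when $s_i>0$, and $\omega/|a|$ when $s_i=0$. This equation has no Robba part, and it has the same irregularity as $\mathscr F$. By Proposition 2.4.1,
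$$\chi_-(\theta^a)=\mathrm{Irr}_0(\mathscr F).$$

The ring $\mathcal D$ has left and right Euclidean division. Row and column operations therefore give $E\theta E'=\operatorname{diag}(L_1,\dots,L_r)$, where $E$ and $E'$ are products of transvections and permutation matrices. If $u$ is one of these factors, or its twist by $a$, then $u_-$ is invertible on $V_-$ and on $Q^r$. So these factors affect neither index. Since $\chi_-(\theta^a)$ exists, no $L_i$ is zero. For large $|a|$, Lemma 3.2.1 gives
$$\chi_{\rm pol}(\theta)=\sum_i\chi_{\rm pol}(L_i)=\sum_i\chi_-(L_i^a)=\chi_-(\theta^a).\qquad∎$$

### 3.3. Index formula

Let $D$ be an open pseudo-disk over $K$ with open boundary $b$. Let $Z$ be a finite set of rigid points, and put $Y=D-Z$. A differential equation $\mathcal F$ on $D(*Z)$ is a locally free $\mathscr O_D[*Z]$-module of finite rank with a connection. The spaces $\mathrm H^i_{\rm dR}(D(*Z),\mathcal F)$ are the hypercohomology groups of $\mathcal F\to\mathcal F\otimes\Omega^1_D$. We put $\mathscr F=\mathcal F_{|Y}$ and
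$$\mathrm{Irr}_Y(\mathscr F)=-\mathrm{Irr}_b(\mathscr F)-\sum_{z\in Z}\mathrm{Irr}_z(\mathscr F),\qquad\chi_c(Y)=\#\pi_0(D_\Omega)-\#Z_\Omega .$$

**Theorem 3.3.1.** *Let $\mathcal F$ have rank $r$, and assume that the radii of $\mathscr F$ are log-affine along $b$. The following are equivalent:*

- *(a) the spaces $\mathrm H^i_{\rm dR}(D(*Z),\mathcal F)$ are finite-dimensional;*
- *(b) $\mathscr F_b^{\rm Robba}$ is Fredholm at $b$.*

*When they hold,*
$$\chi_{\rm dR}(D(*Z),\mathcal F)=r\,\chi_c(Y)-\mathrm{Irr}_Y(\mathscr F)+\chi_b^{\rm abs}(\mathscr F_b^{\rm Robba}).$$

*Proof.* Let $\mathscr E^0\subset\mathcal F$ be the vector bundle on $D$ that equals $\mathscr F$ on $Y$ and is spanned, near each $z\in Z$, by a chosen local basis of $\mathcal F$. For large $N$, the connection maps $\mathscr E^0$ into $\mathscr E^1=\mathscr E^0(NZ)\otimes\Omega^1_D$. The de Rham complex of $\mathcal F$ thus contains $\mathscr E^\bullet$, and the quotient $\mathscr Q^\bullet$ is supported on $Z$.

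The hypercohomology of both complexes is computed by global sections. The terms of $\mathscr Q^\bullet$ are unions of sheaves of finite length, so the base change of $\mathscr Q^\bullet$ is just $\mathscr Q^\bullet\otimes_K\Omega$. The base change of $\mathscr E^\bullet$ is governed by Lemma A.2.1.

We compute on a component $\{|T|<\beta\}$ of $D_\Omega$, with poles $z_1,\dots,z_n$. Choose a basis of $\mathscr E^0$ on it, and put $P=\prod_i(T-z_i)^N$. After multiplication by $P$, the differential of both complexes becomes $P\nabla$.

*The complex $\mathscr Q^\bullet$.* Translate $z_i$ to $0$. The stalk of $\mathscr Q^\bullet$ there is the endomorphism $(P\nabla)_-$ of $Q^r$, and $P\nabla=(P/T)\,\theta$. By Lemma 3.2.1 and Proposition 3.2.2, its index exists and equals
$$r(N-1)+\mathrm{Irr}_{z_i}(\mathscr F).\tag{3.1}$$

*The complex $\mathscr E^\bullet$.* Take an annulus $\{\alpha<|T|<\beta\}$ without poles. On global sections, $\mathscr E^\bullet$ is the endomorphism $(P\nabla)_+$ of $V_+$. Multiplication by $P$ on $V_+$ is injective, and its cokernel has dimension $rNn$. By Lemma 2.1.1, the index of $\mathscr E^\bullet$ exists if and only if $\mathscr F$ is Fredholm at $b_+$. It then equals
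$$-rNn+r+\chi^{\rm abs}_{b_+}(\mathscr F).\tag{3.2}$$

The sum of (3.2) and of the terms (3.1) is
$$r(1-n)+\sum_i\mathrm{Irr}_{z_i}(\mathscr F)+\chi^{\rm abs}_{b_+}(\mathscr F).$$
Now use Proposition 2.4.1, Lemma A.2.1 and the long exact sequence of hypercohomology. They show that (b) implies (a) and the formula.

Conversely, (a) implies that $\mathscr E^\bullet$ has finite-dimensional cohomology, because $\mathscr Q^\bullet$ always does. If $K$ is not trivially valued, Lemma A.2.1 and Proposition 2.4.1 then give (b). If $K$ is trivially valued, (b) holds by Lemma 2.5.1. ∎

## Appendix A. Two lemmas of functional analysis

Both lemmas are classical in substance; compare [Gru66] and [CM00, §8.2]. We include proofs of the forms used above.

### A.1. Smoothing perturbations

Let $W$ be one of the spaces $V$, $V_+$, $V_-$ of §2.1. An endomorphism $k$ of $W$ is *smoothing* if there are a continuous seminorm $q$ and constants $c_\rho$ such that $|kx|_\rho\le c_\rho\,q(x)$ for all $\rho$ and $x$. Smoothing operators form a two-sided ideal among the continuous endomorphisms. This ideal contains the continuous endomorphisms of finite rank.

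**Lemma A.1.1.** *Let $u$ be a continuous endomorphism of $W$ whose index exists, and let $k$ be smoothing. Then $\chi(u+k)$ exists and equals $\chi(u)$.*

*Proof.* Suppose first that $u=1$. We may take $q=\max(|\cdot|_{\rho_1},|\cdot|_{\rho_2})$, with $\alpha<\rho_0<\rho_1\le\rho_2<\rho_3<\beta$. Let $\tau_n$ delete the monomials $T^j$ with $|j|\le n$. Then
$$q(\tau_nx)\le\varepsilon^n\max(|x|_{\rho_0},|x|_{\rho_3}),\qquad\varepsilon=\max(\rho_0/\rho_1,\rho_2/\rho_3)<1 .$$
For large $n$, the operator $h=\tau_nk$ thus satisfies $q(hx)\le q(x)/2$. So $|h^jx|_\rho\le c_\rho2^{1-j}q(x)$ for $j\ge1$, and $\sum_j(-h)^j$ converges to an inverse of $1+h$. Since $k-h$ has finite rank, $\chi(1+k)=0$.

In general, $\operatorname{Ker}u$ has a closed complement, because the coefficient functionals separate points. By the open mapping theorem, $u$ then has a continuous inverse $v$ modulo operators of finite rank. Both $v(u+k)$ and $(u+k)v$ differ from $1$ by a smoothing operator, so they have index $0$. Hence $\chi(u+k)$ exists, and it equals $-\chi(v)=\chi(u)$. ∎

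### A.2. Extension of scalars

**Lemma A.2.1.** *Let $X$ be as in §1.1. Let $u\colon U\to W$ be the map on global sections induced by a differential operator between two vector bundles on $X$, and let $u_\Omega$ be the corresponding map on $X_\Omega$. If $\chi(u_\Omega)$ exists, then $\chi(u)$ exists and is equal to it. If $K$ is not trivially valued and $\chi(u)$ exists, then $\chi(u_\Omega)$ exists.*

*Proof.* The spaces of sections over $X_\Omega$ are the completions $U_\Omega$ and $W_\Omega$ of $U\otimes_K\Omega$ and $W\otimes_K\Omega$. Each of their elements involves only countably many scalars. By the Gram–Schmidt process, the $K$-span of countably many scalars has a basis $(e_j)$ such that $|\sum c_je_j|\ge\frac12\max_j|c_je_j|$ for $c_j\in K$. So finitely many given elements of $U_\Omega$, $W_\Omega$ and $\Omega$ have unique convergent expansions $\sum_jx_je_j$ along one such family, with coefficients in $U$, $W$ and $K$ respectively. The map $u_\Omega$ acts coefficient by coefficient.

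Comparing coefficients shows that $\operatorname{Ker}u\otimes\Omega$ is a dense subspace of $\operatorname{Ker}u_\Omega$. So if one of the two kernels is finite-dimensional, they have the same dimension.

Comparing coefficients also shows that $\operatorname{Coker}u\otimes\Omega\to\operatorname{Coker}u_\Omega$ is injective. Its image is dense. If its target is finite-dimensional, that target is Hausdorff by the open mapping theorem, and the map is bijective. This proves the first assertion.

For the second, write $W=uU+W_0$ with $W_0$ finite-dimensional. As $K$ is not trivially valued, the surjection $U\oplus W_0\to W$ is open, so null sequences lift to null sequences. We may also rescale the $e_j$ so that $|e_j|$ is bounded above and away from $0$. Lifting the coefficients of an expansion then gives $W_\Omega=u_\Omega U_\Omega+W_0\otimes\Omega$. ∎
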